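\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}
\newtheorem{claim}[theo]{Claim}

\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rexp}{\R_{\exp}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title{Definable copies of real Lie groups: a short proof}
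\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Conversano, Onshuus and Post which describes the Lie groups isomorphic to a group definable in an o-minimal expansion of the real field, and provides a copy in $\Rexp$. The copy is built in one step, whether or not the group is connected. An example shows that for disconnected groups the condition on the center has to be imposed on the identity component.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

By a theorem of Pillay (\cite{Pi88}), every group definable in an o-minimal expansion of the real field carries the structure of a real Lie group. Conversano, Onshuus and Post (\cite{COP}) determined which Lie groups arise in this way. Here we prove their theorem directly from classical Lie theory and the basic facts of o-minimality.

\medskip

A \emph{definable copy} of a Lie group $G$ is a group which is Lie isomorphic to $G$ and definable, with parameters, in some o-minimal expansion of the real field. The expansion stays fixed within each argument. The real exponential field, which is o-minimal by \cite{Wi}, is written $\Rexp$.

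\medskip

The characterization was reached in stages. Conversano, Onshuus and Starchenko (\cite[Theorem 5.4]{COS}) used the structure theory of torsion-free definable groups to show that a connected solvable Lie group has a definable copy exactly when it is triangular-by-compact. Onshuus and Post (\cite[Theorem 3]{OP}) treated connected groups whose Levi subgroups have finite center, by constructing definable faithful representations and definable finite covers. Earlier, Hrushovski, Peterzil and Pillay (\cite[Theorem 8.5]{HPP}) had described covers of definable groups by definable cocycles with finite image.

The proof in \cite{COP}, the simplest previous one we know of, rests on these three results. It builds one copy of the radical and another of the product of the center with a Levi subgroup, amalgamates the two, and reaches disconnected groups through a study of the automorphisms of the amalgam. (The monograph \cite{CO} is a recent account of the subject; we have not been able to compare our argument with the treatment there.)

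\medskip

The conditions for $G$ to have a definable copy are that:
\begin{itemize}
\item $G/G^0$ is finite,
\item the center of $G^0$ has finitely many connected components, and
\item the solvable radical $R$ of $G$ is triangular-by-compact.
\end{itemize}
This is what Theorems 3.3 and 4.1 of \cite{COP} assert when taken together. In \cite[Theorem 1.4]{COP} the second condition is printed for the center of $G$. The two statements agree for connected groups, but in general the printed one needs this correction (Example \ref{center}).

\medskip

Our argument runs as follows. We write $R=N\rtimes T$, where $T$ is a torus and $N$ is triangular and normal in $G$, so that $R$ is definable in exponential coordinates. We then choose a Levi subgroup $S$ centralizing $T$, a piecewise continuous section $s$ of $S\to\Ad(S)$, and a finite set $F$ normalizing $S$ and $T$, such that
\[
G=R\cdot F\cdot s(\Ad(S)).
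\]
In these coordinates multiplication is given by matrices, apart from one correction term. That term is piecewise continuous with countably many values, so it has finitely many and is definable. No intermediate copy other than that of $R$ is built, and none of the three results above is used. The converse comes from the same finiteness principle, applied to the universal cover of $R$ and followed by averaging.

\medskip

Several ingredients have precedents. The idea of a cocycle with finite image is from \cite{HPP}, and the connectedness argument of Lemma \ref{finite} also occurs in \cite[Section 2.2]{On}. A Levi subgroup commuting with the torus, and the definition of actions on $N$ through its Lie algebra, are used in \cite{OP}. The averaging in Section \ref{sec:converse} is the usual proof that amenable groups have trivial bounded cohomology, and the link between bounded cocycles and linearity of the radical is due to Chatterji, Mislin, Pittet and Saloff-Coste (\cite[Theorem 1.1]{CMPS}).

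\subsection{Notation}

Lie algebras are denoted by the corresponding gothic letters, $G^0$ is the identity component of $G$, and $\mathcal Z(G)$ is its center. Simply connected groups are connected. A connected solvable Lie group is \emph{triangular} if $\ad X$ has only real eigenvalues for every $X$ in its Lie algebra. It is \emph{triangular-by-compact} if it has a closed normal simply connected triangular subgroup with compact quotient.

A map from a definable set $W\subseteq\R^n$ to a topological space is \emph{piecewise continuous} if $W$ is a finite union of definable sets to each of which it restricts continuously. Definable maps are piecewise continuous by cell decomposition. Hence the property is preserved by composing with a definable map on the right or a continuous map on the left, and by forming tuples.

Besides cell decomposition and definable choice (\cite[Chapters 3 and 6]{vdD}), we use the following.

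\begin{fact}[\cite{Pi88}, \cite{PPS00}]\label{definable}
A definable group $H$ is a Lie group with a finite definable atlas. Its definable subgroups are closed Lie subgroups, $H^0$ is definable and of finite index, and the adjoint representation is definable.
\end{fact}

Applying cell decomposition to the charts and their inverses, we see that $H$ is a finite disjoint union of cells on each of which the Lie topology is the Euclidean one, and that definable subsets of $H$ are Borel. In particular, piecewise continuous maps on $H$ are Borel for the Lie topology.

\begin{fact}\label{Lie}
The following hold for Lie groups with finitely many components.
\begin{enumerate}
\item The maximal compact subgroups of a connected solvable group $R$ are tori, they are conjugate, and their inclusions in $R$ are homotopy equivalences \textup{(\cite[Chapter XV]{Ho})}.
\item Levi subalgebras exist, and they are conjugate under the solvable radical \textup{(\cite[Section 3.14]{Va})}.
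\item Finite-dimensional representations of a group with semisimple Lie algebra are completely reducible \textup{(Weyl's theorem, \cite[Section 3.13]{Va}, and averaging over the group of components)}.
\item A connected semisimple Lie subgroup of $\GL_n(\R)$ is the identity component of a real algebraic group, so it is closed and semialgebraic \textup{(Chevalley; see \cite[Remark 4.4]{PPS02})}.
\item Borel homomorphisms are continuous \textup{(\cite[Theorem 9.10]{Ke})}, hence smooth. Bijective ones are Lie isomorphisms.
\end{enumerate}
\end{fact}

\begin{fact}\label{triangular}
If $N$ is simply connected and triangular, then $\exp\colon\fn\to N$ is a diffeomorphism, and the operation $X*X'=\log(\exp X\exp X')$ on $\fn$ is definable in $\Rexp$.
\end{fact}

\begin{proof}
The first assertion is Dixmier's theorem, and by the triangular form of Ado's theorem we may take $N$ to consist of real upper triangular matrices (see \cite[Section 3]{COS} for both). As noted there, the Jordan normal form defines in $\Rexp$ the exponential of matrices with real eigenvalues. Finally, $X*X'$ is the unique $X''\in\fn$ with $e^{X''}=e^Xe^{X'}$.
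\end{proof}

We can now state the result.

\begin{theo}[Conversano, Onshuus, Post]\label{main}
For a real Lie group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ has a definable copy.
\item $G$ and $\mathcal Z(G^0)$ have finitely many connected components, and the solvable radical of $G$ is triangular-by-compact.
\item $G$ has a copy definable in $\Rexp$.
\end{enumerate}
\end{theo}

Under these conditions $\mathcal Z(G)$ is definable in any copy, so it too has finitely many components. However, it cannot replace $\mathcal Z(G^0)$ in (2):

\begin{ex}\label{center}
Conjugation by $\operatorname{diag}(1,-1)$ lifts to an involution $\alpha$ of the universal cover $\widetilde{\SL}_2(\R)$. It inverts the one-parameter subgroup lying over $\SO_2(\R)$, and therefore inverts the infinite cyclic center. So $G=\widetilde{\SL}_2(\R)\rtimes\langle\alpha\rangle$ has two components, trivial center and trivial radical. But in a definable copy $\mathcal Z(G^0)$ would be an infinite discrete definable subgroup, which is impossible.
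\end{ex}

\section{Covers of definable groups}\label{sec:covers}

The two observations in this section serve for both directions of the theorem.

\begin{lem}\label{section}
Every covering map onto a definable group $H$ has a piecewise continuous section.
\end{lem}

\begin{proof}
Partition $H$ into cells as after Fact \ref{definable}. A cell is homeomorphic to some $\R^d$, so the covering has a continuous section over it.
\end{proof}

\begin{lem}\label{finite}
Let $f$ be a piecewise continuous map from a definable set $W$ to a metrizable space. If $f(W)$ is countable, then it is finite and the fibers of $f$ are definable.
\end{lem}

\begin{proof}
$W$ is a finite union of cells on each of which $f$ is continuous. Cells are connected, and a countable connected metric space has at most one point. So $f$ is constant on each cell.
\end{proof}

\section{The solvable radical}\label{sec:radical}

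In this section $G$ is a Lie group with finitely many components, $R$ is its solvable radical, and $T$ is a maximal compact subgroup of $R$. No definability is involved.

\begin{lem}\label{Frattini}
There are a Levi subgroup $S$ of $G^0$ centralizing $T$, and a subgroup $L$ of $G$ normalizing both $S$ and $T$, such that $G=RL$.
\end{lem}

\begin{proof}
We apply the Frattini argument twice. Let $P$ be the normalizer of $T$ in $G$. Every $G$-conjugate of $T$ is maximal compact in $R$, and thus an $R$-conjugate of $T$. Hence $G=RP$. It follows that $\fp$ maps onto $\fg/\fr$, so $\fp\cap\fr$ is the radical of $\fp$, and a Levi subalgebra $\fs$ of $\fp$ is also one of $\fg$. The corresponding connected subgroup $S$ centralizes $T$, because the automorphism group of a torus is discrete. Let $L$ be the normalizer of $S$ in $P$. The Levi subalgebras of $\fp$ are conjugate under $P\cap R$, so $P=(P\cap R)L$ and $G=RL$.
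\end{proof}

\begin{lem}\label{normal}
If $R$ is triangular-by-compact, then $R=N\rtimes T$ for a simply connected triangular subgroup $N$ which is normal in $G$.
\end{lem}

\begin{proof}
Let $N_0\lhd R$ be as in the definition. Then $R/N_0$ is a torus, and $T\to R/N_0$ is an isomorphism because it induces one on fundamental groups. Thus $\fr=\fn_0\oplus\ft$, and $\fr':=[\fr,\fr]$ is contained in $\fn_0$. Set
\[
\fm=\{X\in\fr : \ad_{\fr}X\text{ has only real eigenvalues}\}.
\]
By Lie's theorem the eigenvalues of $\ad_\fr X$ are linear functions of $X$, so $\fm$ is a subspace. It is $\Ad(G)$-invariant and contains the triangular ideal $\fn_0$.

Since $R$ acts trivially on $\fm/\fr'$, this is a completely reducible $G/R$-module. With $L$ as in Lemma \ref{Frattini}, the image of $\fm\cap\ft$ in it is invariant under $L$, and so under $G=RL$. Let $\fn/\fr'$ be an invariant complement of this image. Then $\fn\subseteq\fm$ is a triangular $\Ad(G)$-invariant ideal. Moreover $\fr=\fn\oplus\ft$, since $\fn\cap\ft\subseteq\fr'\cap\ft=0$ and $\fn+\ft\supseteq\fm\supseteq\fn_0$.

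Let $N$ be the simply connected group with Lie algebra $\fn$, on which $T$ acts through $\Ad$. The natural homomorphism $N\rtimes T\to R$ is bijective on Lie algebras, so it is a covering. It is onto on fundamental groups because $T\to R$ is, so it is an isomorphism. The image of $N$ is normal in $G$ because $\fn$ is invariant.
\end{proof}

\section{The definable copy}\label{sec:copy}

\begin{theo}\label{sufficient}
A Lie group $G$ satisfying condition \textup{(2)} of Theorem \ref{main} has a copy definable in $\Rexp$.
\end{theo}

\begin{proof}
Here definable means definable in $\Rexp$. Let $R=N\rtimes T$, $S$ and $L$ be as in Section \ref{sec:radical}, and put $Z=\mathcal Z(G^0)$. We write $\Ad$ for the adjoint representation of $G$.

Identify $T$ with $\SO_2(\R)^k$. Its characters are monomials, so its representations and automorphisms are polynomial maps. Identify $R$ with $\fn\times T$ through the homeomorphism $(X,t)\mapsto\exp(X)\,t$. Its multiplication becomes
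\[
(X,t)(X',t')=(X*\Ad(t)X',\ tt'),
\]
so $R$ is a definable group by Fact \ref{triangular}.

The group $\overline S=\Ad(S)$ is semialgebraic by Fact \ref{Lie}(4), and $\Ad\colon S\to\overline S$ is a covering with kernel $S\cap Z$. Let $s$ be a piecewise continuous section of it. Then $G^0=RS=RZ\,s(\overline S)$. Both $G/G^0$ and $RZ/R$ are finite, the latter because $Z^0\subseteq R$. Hence
\[
G=R\,F\,s(\overline S)
\]
for some finite set $F$, and since $G=RL$ we may take $F\subseteq L$. Regard $Y=F\times\overline S$ as a semialgebraic set and define $\sigma\colon Y\to G$ by $\sigma(f,x)=f\,s(x)$. This map is piecewise continuous, and $\Ad(\sigma(f,x))=\Ad(f)\,x$ is a semialgebraic function of $(f,x)$.

\begin{claim}\label{action}
The map $Y\times R\to R$, $(y,r)\mapsto\sigma(y)\,r\,\sigma(y)^{-1}$, is definable.
\end{claim}

\begin{proof}
As $N$ is normal in $G$, $S$ centralizes $T$ and $F$ normalizes $T$, it sends $((f,x),(X,t))$ to $(\Ad(f)\,xX,\ ftf^{-1})$.
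\end{proof}

For $\bar y=(y_1,y_2,y_3)\in Y^3$ put $c(\bar y)=\sigma(y_1)\sigma(y_2)\sigma(y_3)^{-1}$.

\begin{claim}\label{cocycle}
The set $\{(\bar y,r)\in Y^3\times R : c(\bar y)=r\}$ is definable.
\end{claim}

\begin{proof}
Let $W$ be the set of those $\bar y$ for which $c(\bar y)$ acts trivially on $\fg/\fr$. It is semialgebraic because $\Ad\circ\,\sigma$ is, and it contains $c^{-1}(R)$. Since $F$ normalizes $S$, the values of $c$ lie in the finitely many cosets $f_1f_2f_3^{-1}S$ with $f_i\in F$. Two elements of $c(W)$ in the same coset differ by an element of $S$ acting trivially on $\fg/\fr\cong\fs$, that is, by an element of the countable group $\mathcal Z(S)$. So $c(W)$ is countable. By Lemma \ref{finite} it is finite and the fibers of $c|_W$ are definable. Our set is the finite union of the sets $c^{-1}(r)\times\{r\}$ for $r\in c(W)\cap R$.
\end{proof}

Consider now the surjection $\Phi\colon R\times Y\to G$ given by $\Phi(r,y)=r\,\sigma(y)$. We have
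\[
\Phi(r_1,y_1)\,\Phi(r_2,y_2)=\Phi(r_3,y_3)
\iff
c(\bar y)=\bigl(r_1\cdot\sigma(y_1)r_2\sigma(y_1)^{-1}\bigr)^{-1}r_3,
\]
and by the two claims this relation is definable. Fixing $(r_2,y_2)$ to be a preimage of the identity, we see that the equivalence relation $\Phi(a)=\Phi(b)$ is definable as well. By definable choice it has a definable set of representatives $D$. The displayed relation makes $D$ a definable group, and $\Phi|_D\colon D\to G$ is a group isomorphism. It is piecewise continuous, hence Borel, and therefore a Lie isomorphism by Fact \ref{Lie}(5).
\end{proof}

\section{The converse}\label{sec:converse}

The next statement is the necessity half of \cite[Theorem 5.4]{COS}, and could be quoted from there. We include a proof because Section \ref{sec:covers} gives one that needs no structure theory of definable groups.

\begin{theo}\label{necessary}
A connected solvable definable group $R$ is triangular-by-compact.
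\end{theo}

\begin{proof}
Let $\pi\colon\widetilde R\to R$ be the universal cover, $\Gamma$ its central kernel, and $T$ a maximal compact subgroup of $R$. By Fact \ref{Lie}(1), $V=\pi^{-1}(T)$ is the universal cover of $T$. So it is a vector group, which we write additively, and $\Gamma$ is a lattice in it. Let $s$ be a piecewise continuous section of $\pi$, and define $q\colon\widetilde R\to\Gamma$ by $g=q(g)\,s(\pi(g))$. If $x=\pi(g)$ and $x'=\pi(g')$, then
\[
q(gg')-q(g)-q(g')=s(x)s(x')s(xx')^{-1},
\]
and this takes only finitely many values by Lemma \ref{finite}.

As an abstract solvable group, $\widetilde R$ has a left-invariant mean $\mu$ on its bounded functions (\cite[Section 1.2]{Gr}). Applying it coordinatewise, define $h\colon\widetilde R\to V$ by
\[
h(g)=\mu\bigl(y\mapsto q(gy)-q(y)\bigr).
\]
Then $h-q$ is bounded and $h(\gamma)=\gamma$ for $\gamma\in\Gamma$. Writing $q(gg'y)-q(y)$ as $(q(gg'y)-q(g'y))+(q(g'y)-q(y))$ and using invariance, we see that $h$ is a homomorphism. Thus $h(g)=\lim_n q(g^n)/n$, so $h$ is Borel, and hence continuous. Its restriction to $V$ is linear and fixes a lattice, so it is the identity. Therefore $h$ induces a retraction $R\to T$ with kernel $N=\pi(\ker h)$, and $R=N\rtimes T$. Since $T\to R$ is a homotopy equivalence, $N$ is simply connected.

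It remains to see that $N$ is triangular. By Lie's theorem $\Ad(R)$ is upper triangular in some basis of $\fr\otimes\C$. Each diagonal entry is a definable continuous homomorphism $\chi\colon R\to\C^\times$, whose argument lifts to a continuous homomorphism $\theta\colon\widetilde R\to\R$. The principal argument $\Arg\colon\C^\times\to\R$ is bounded and piecewise continuous, so $\theta\circ s-\Arg\circ\,\chi$ is piecewise continuous with values in a discrete set. By Lemma \ref{finite}, $\theta\circ s$ is bounded. On $\ker h$ the function $q$ is bounded too, and hence so is
\[
\theta(g)=\theta(q(g))+\theta(s(\pi(g))).
\]
A bounded subgroup of $\R$ is trivial, so $\theta(\ker h)=0$ and $\chi$ is positive on $N$. Thus $\exp(u\ad X)$ has positive eigenvalues for all $X\in\fn$ and $u\in\R$, which means that $\ad X$ has real eigenvalues.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
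Theorem \ref{sufficient} is $(2)\Rightarrow(3)$, and $(3)\Rightarrow(1)$ is trivial. For $(1)\Rightarrow(2)$, suppose $G$ is definable. Then so are $G^0$ and $\mathcal Z(G^0)$, and therefore $G$ and $\mathcal Z(G^0)$ have finitely many components. The radical is the identity component of the kernel of the action of $G$ on $\fg/\fr$. So it is definable by Fact \ref{definable}, and Theorem \ref{necessary} applies to it.
\end{proof}

\section{Further comments}

The exponential function enters the construction only through the operation $*$. In the proof of Lemma \ref{normal} the subalgebra $\fm\cap\ft$ is central in $\fr$, since its elements act semisimply with eigenvalues that are both real and imaginary. Hence $\fn\cong\fm/(\fm\cap\ft)\cong\fn_0$. If $N_0$ is nilpotent, then $*$ is polynomial by the Baker--Campbell--Hausdorff formula, and the copy $D$ is semialgebraic. This confirms the expectation expressed at the end of \cite{COP}.

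\medskip

The passage to disconnected groups in \cite{COP} relies on Theorem 4.2 of that paper, which asserts that some copy makes all Lie automorphisms definable. We neither use nor claim this, and in that generality it fails. Onshuus (\cite[Section 1]{On}) observed that the automorphism $(x,z)\mapsto(x,e^{ix}z)$ of $\R\times\SO_2(\R)$ is not definable. Indeed it is definable in no copy, because its fixed subgroup has infinitely many components.

The statement does hold for one finite group $A$ of Lie automorphisms at a time. If $G$ satisfies condition (2) of Theorem \ref{main}, then so does $G\rtimes A$. In a copy of $G\rtimes A$ definable in $\Rexp$, the subgroup $G$ is a union of components, and so it is definable, as is conjugation by each element of $A$.

\end{document}
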